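\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}

\title{Asymmetric Wells with the Ground State Energy\\ of the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ground state energy of $-d^2/dx^2+vV$, known exactly for every coupling $v>0$, does not determine the potential $V$ up to translation and reflection, even among smooth uniformly convex potentials. Any small smooth change of $x^2$ on a compact part of the positive half-line can be compensated on the negative half-line so that the ground state energy remains $\sqrt v$ for all $v$. The same holds for the bounded P\"oschl--Teller well and its energy. The compensating half is obtained from a nonlinear transport equation in a convolution algebra. We also give a real-analytic example, and an explicit family of central potentials in $\R^3$ with a common ground state energy. Thus the uniqueness problem of geometric spectral inversion has a negative answer for general single wells. The case of even monotone wells is not treated.

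\medskip\noindent\textbf{Mathematics Subject Classification 2020.} 34A55, 34L40, 81Q10, 81Q20.
\end{abstract}

\section{Introduction}

Let $E_0(v)$ be the lowest eigenvalue of the Schr\"odinger operator $-\Delta+vV$. The problem of recovering $V$ from the function $E_0$ goes back to Gerver and Kazhdan \cite{GK}. It has been studied extensively by Hall under the name of \emph{geometric spectral inversion} \cite{H1,H2}. Hall gave reconstruction procedures for even potentials that increase away from the origin. Hall and Lucha \cite{HL} proved uniqueness for central potentials $g(r)/r$ with $g(0)<0$ and $g'\ge0$.

There are reasons to expect uniqueness on the line without any symmetry. With $\hbar=v^{-1/2}$, Colin de Verdi\`ere \cite{CV} showed that the whole spectrum, given only modulo $o(\hbar^2)$, determines a generic smooth single well up to translation and reflection; see \cite{DH} for related results. Moreover, one eigenvalue can contain the others. For the quartic oscillator, all eigenvalues of a given parity are branches of one analytic function of the coupling \cite{BW,EG}.

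The familiar isospectral constructions do not contradict this expectation. The deformations of the harmonic oscillator in \cite{AM,MT} are made for one value of $v$. The pairs of potentials of Guillemin and Hezari \cite{GH} have spectra which agree only modulo $O(\hbar^\infty)$.

We prove that uniqueness nevertheless fails, and that a whole function remains free. We treat two wells together, indexed by $c\in\{0,1\}$:
\[
V_0(x)=x^2\quad(c=0),\qquad V_0(x)=\tanh^2x\quad(c=1).
\]
Write the coupling as $v=s(s+c)$ with $s>0$, and set
\[
H_s(V)=-\frac{d^2}{dx^2}+s(s+c)V\qquad\text{in }L^2(\R).
\]
In both cases the lowest eigenvalue of $H_s(V_0)$ is $s$.

\begin{theorem}\label{main}
Let $0<\alpha<\beta$. There is $\delta>0$ with the following property. For every real smooth function $u$ supported in $[\alpha,\beta]$ with $\|u\|_{C^5}\le\delta$, there is a potential $V\in C^\infty(\R)$, equal to $V_0+u$ on $[0,\infty)$, such that:

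$(i)$ For every $s>0$ the lowest eigenvalue of $H_s(V)$ is $s$.

$(ii)$ The only critical point of $V$ is the origin, where $V(0)=0$ and $V''(0)=2$. If $u\neq0$, then $V$ has no axis of symmetry.

$(iii)$ If $c=0$, then $V''\ge1$ and $V-x^2$ is a Schwartz function. If $c=1$, then $1-V$ is positive and decays exponentially.
\end{theorem}

In particular, the ground state energy of these potentials is an algebraic function of the coupling. The theorem is a quantum counterpart of the classical fact that the period, as a function of the energy, leaves one side of a well free \cite[\S12]{LL}.

The proof writes the logarithmic derivative of the ground state as a Laplace transform in $s$, which turns the Riccati equation into a transport equation. This device is modelled on Simon's equation for the $A$-function \cite{Si}, where the Laplace variable is the square root of the negative energy. In our equation the speed of transport changes sign at the bottom of the well. The equation can therefore be solved outwards from that point, in either direction, with arbitrary small data.

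Section \ref{prelim} introduces the algebra in which we work. In Section \ref{given} we extract initial data from the prescribed half of the well. In Section \ref{transport} we solve the transport equation, and in Section \ref{wells} we join the two halves. Section \ref{examples} contains explicit examples. Section \ref{outlook} shows that a second eigenvalue restores uniqueness for the harmonic oscillator, and states what we leave open.

\section{Preliminaries}\label{prelim}

\subsection{The Banach algebra $\cA$}

\begin{defn}
Let $\cA$ be the space of real, locally absolutely continuous functions $N$ on $[0,\infty)$ which tend to $0$ at infinity and satisfy
\[
\|N\|:=|N(0)|+\int_0^\infty e^{2t}|N'(t)|\,dt<\infty .
\]
For $k\ge0$, let $\cA_k$ consist of those $N$ with $N,N',\dots,N^{(k)}\in\cA$. It is normed by $\|N\|_k=\sum_{j\le k}\|N^{(j)}\|$.
\end{defn}

An element $N\in\cA$ satisfies $|N(t)|\le e^{-2t}\|N\|$. It is the distribution function of the measure $\mu_N=N(0)\delta_0+N'\,dt$, which has total mass zero, and $\|N\|=\int e^{2t}\,d|\mu_N|$. The distribution function of $\mu_N*\mu_M$ is
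\begin{equation}\label{product}
N\star M:=(N*M)'=N(0)M+N'*M,
\end{equation}
where $*$ is convolution on $[0,\infty)$. Hence $\cA$ is a commutative Banach algebra under $\star$.

For $s>0$ put
\[
\widehat N(s)=\int e^{-st}\,d\mu_N(t)=s\int_0^\infty e^{-st}N(t)\,dt .
\]
Then $|\widehat N(s)|\le\|N\|$, and
\begin{equation}\label{laplace}
\widehat{N\star M}=\widehat N\,\widehat M,\qquad \widehat{N'}(s)=s\bigl(\widehat N(s)-N(0)\bigr),
\end{equation}
the second identity holding for $N\in\cA_1$. For $\theta\ge0$ let $(S_\theta N)(t)=N(t+\theta)$.

\begin{lem}\label{algebra}
$(i)$ The shifts form a strongly continuous semigroup on $\cA_k$, and
\[
\|S_\theta N\|_k\le2e^{-2\theta}\|N\|_k .
\]
If $N\in\cA_{k+1}$, then $\frac{d}{d\theta}S_\theta N=S_\theta N'$ in $\cA_k$.

$(ii)$ There are constants $C_k$ such that
\[
\|N\star M\|_k\le C_k\|N\|_k\|M\|_k,\qquad \|N\star N\|_{k+1}\le C_k\|N\|_k\|N\|_{k+1}.
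\]
\end{lem}

\begin{proof}
$(i)$ Each of the two terms of $\|S_\theta N\|$ is at most $e^{-2\theta}\|N\|$, and the same applies to the derivatives of $N$. Strong continuity follows from the continuity of translations in $L^1$. The last assertion follows from $S_\theta N-N=\int_0^\theta S_rN'\,dr$.

$(ii)$ By \eqref{product}, $(N\star M)'=N(0)M'+N'\star M$. By induction,
\begin{equation}\label{leibniz}
(N\star M)^{(j)}=N^{(j)}\star M+\sum_{i=0}^{j-1}N^{(i)}(0)\,M^{(j-i)} .
\end{equation}
Both estimates follow, since for $j\ge1$ no term contains two derivatives of order $j$.
\end{proof}

\subsection{The Riccati equation}

We look for the potential in the form $V=W^2$, where $W$ changes sign at the origin. The reference wells are described by the following functions:
\[
\begin{array}{c|ccc}
 & W_0(x) & \tau(x) & \sigma(x)\\ \hline
c=0 & x & x^2 & x\\
c=1 & \tanh x & 2\log\cosh x & \sinh x
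\end{array}
\]
In both cases
\begin{equation}\label{reference}
V_0=W_0^2,\qquad W_0'=1-cW_0^2,\qquad \tau'=2W_0,\qquad \sigma^2=W_0^2e^{c\tau}.
\end{equation}

\begin{lem}\label{riccati}
Suppose that, on an interval,
\begin{align}
W'&=1-cW^2-2Wg,\label{Weq}\\
\eta'+\eta^2&=2sW(\eta-g).\label{etaeq}
\end{align}
Then $\psi=\exp\int(\eta-sW)\,dx$ satisfies $-\psi''+s(s+c)W^2\psi=s\psi$ there.
\end{lem}

\begin{proof}
One has
\[
\psi''/\psi=(\eta'+\eta^2-2sW\eta)-sW'+s^2W^2=-s(2Wg+W')+s^2W^2=s(s+c)W^2-s.\qedhere
\]
\end{proof}

\section{The prescribed half of the well}\label{given}

Let $u$ be as in Theorem \ref{main}, with $\delta$ small. On $[0,\infty)$ define
\[
W=\sqrt{V_0+u},\qquad g=\frac{1-cW^2-W'}{2W},\qquad T(x)=2\int_0^xW(y)\,dy .
\]
Then \eqref{Weq} holds. Since $W=W_0$ outside $[\alpha,\beta]$, the function $g$ is smooth and supported in $[\alpha,\beta]$, and $\|g\|_{C^4}\le C\delta$. In this section $C$ depends only on $\alpha$ and $\beta$.

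\begin{lem}\label{direct}
Let $\delta$ be small enough.

$(i)$ For $\Re s\ge-3$, equation \eqref{etaeq} has a solution $\eta(x,s)$ on $[0,\infty)$ which vanishes for $x\ge\beta$. It is continuous in $(x,s)$ and holomorphic in $\Re s>-3$. Moreover $|\eta|\le C\delta$ and $\eta(x,0)=0$.

$(ii)$ For every $m$ one has $|\eta(0,s)|\le B_m(1+|s|)^{-m}$ on $\Re s\ge-3$. The constants $B_m$ depend on $u$, and $B_3\le C\delta$.
\end{lem}

\begin{proof}
$(i)$ Use the integrating factor $e^{-sT}$ and integrate the term $2sWg$ by parts. Equation \eqref{etaeq}, with $\eta(\beta,s)=0$, becomes
\[
\eta(x,s)=g(x)+\int_x^\beta e^{-s(T(y)-T(x))}\bigl(g'(y)+\eta(y,s)^2\bigr)\,dy,\qquad 0\le x\le\beta .
\]
The exponential has modulus at most $e^{3T(\beta)}$. The right side is therefore a contraction on a ball of radius $C\delta$ in the supremum norm, uniformly in $s$. The iterates are continuous in $(x,s)$ and holomorphic in $s$, and so is their limit. For $s=0$ the equation is $\eta'+\eta^2=0$ with $\eta(\beta,0)=0$, whose only solution is zero.

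$(ii)$ By $(i)$ we may assume $|s|\ge1$. Define
\[
a_0=g,\qquad 2Wa_{j+1}=a_j'+\sum_{i=0}^ja_ia_{j-i},\qquad \eta_m=\sum_{j=0}^ma_js^{-j}.
\]
Each $a_j$ is smooth and supported in $[\alpha,\beta]$. By the recursion,
\[
R_m:=\eta_m'+\eta_m^2-2sW(\eta_m-g)=O(|s|^{-m}).
\]
This remainder involves at most $m+1$ derivatives of $g$. For $m=3$ the implied constant is at most $C\delta$, and $|\eta_3|\le C\delta$.

The difference $e=\eta-\eta_m$ satisfies $e'+(\eta+\eta_m-2sW)e=-R_m$ and $e(\beta)=0$. Since $\eta_m$ vanishes at $x=0$,
\[
\eta(0,s)=\int_0^\beta\exp\Bigl(-sT(y)+\int_0^y(\eta+\eta_m)\Bigr)R_m(y)\,dy .
\]
The exponential is bounded uniformly in $s$, which proves the estimate.
\end{proof}

\begin{prop}\label{data}
There is $N_0\in\bigcap_k\cA_k$ with $\widehat N_0(s)=\eta(0,s)$ for all $s>0$. It vanishes to infinite order at $t=0$, and $\|N_0\|_1\le C\delta$. If $c=0$, then $\int_0^\infty N_0\,dt=0$.
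\end{prop}

\begin{proof}
Set
\[
n(t)=\frac1{2\pi i}\int_{\Re s=-3}e^{st}\eta(0,s)\,ds .
\]
By Lemma \ref{direct}, $n$ is smooth and $n^{(j)}(t)=O(e^{-3t})$ for every $j$. For $j=0,1$ the implied constant is at most $C\delta$. The function $n$ is real, because $\eta(0,\bar s)=\overline{\eta(0,s)}$.

Moving the contour to the right shows that $n(t)=0$ for $t\le0$. Cauchy's formula gives $\int_0^\infty e^{-st}n(t)\,dt=\eta(0,s)$ for $s\ge0$. In particular $\int_0^\infty n\,dt=\eta(0,0)=0$. Hence $N_0(t)=\int_0^tn$ lies in every $\cA_k$ and has the stated transform, order of vanishing and norm.

Let $c=0$. Differentiating \eqref{etaeq} in $s$ at $s=0$ gives $(\partial_s\eta)'=-2Wg=W'-1$. Both $\partial_s\eta$ and $W-x$ vanish for $x\ge\beta$, so $\partial_s\eta(x,0)=W(x)-x$. Therefore
\[
\int_0^\infty N_0\,dt=\lim_{s\to0}\widehat N_0(s)/s=\partial_s\eta(0,0)=0.\qedhere
\]
\end{proof}

\section{The transport equation}\label{transport}

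We now reverse the procedure and construct a potential from $N_0$. We look for a function $W(x)$ and a family $N(x)=N(x,\cdot)\in\cA$ such that
\begin{equation}\label{system}
\partial_xN=2W\,\partial_tN-N\star N,\qquad W'=1-cW^2-2Wg,\qquad g(x)=N(x,0),
\end{equation}
with $W(0)=0$ and $N(0,\cdot)=N_0$. By \eqref{laplace}, the function $\eta=\widehat{N(x)}(s)$ then solves \eqref{etaeq} for every $s>0$, with one and the same $W$.

Throughout this section $N_0\in\bigcap_k\cA_k$ and $\varepsilon=\|N_0\|_1$ is small. The constants $C$, and those implied in $O(\varepsilon)$, are absolute. If $N_0=0$ we take $N=0$ and $W=W_0$, so we may assume $\varepsilon>0$.

\subsection{The integral equations}

The speed $2W$ in \eqref{system} is itself unknown. We therefore work in a coordinate $\xi$ for which $2\int_0^xW=\tau(\xi)$, and take $h=dx/d\xi$ as the second unknown. Writing $g(\xi)=N(\xi,0)$, consider the equations
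\begin{align}
N(\xi)&=S_{\tau(\xi)}N_0-\int_0^\xi S_{\tau(\xi)-\tau(\zeta)}\bigl(N(\zeta)\star N(\zeta)\bigr)h(\zeta)\,d\zeta,\label{intN}\\
h(\xi)&=\Bigl(1-\frac4{\sigma(\xi)^2}\int_0^\xi\sigma(\zeta)^2\,\frac{g(\zeta)}{h(\zeta)}\,d\zeta\Bigr)^{-1/2},\qquad h(0)=1.\label{inth}
\end{align}
If $\zeta$ lies between $0$ and $\xi$, then $\tau(\zeta)\le\tau(\xi)$ and $\sigma(\zeta)^2\le\sigma(\xi)^2$. So the equations make sense for both signs of $\xi$.

\begin{lem}\label{fixed}
For small $\varepsilon$, equations \eqref{intN} and \eqref{inth} have a continuous solution $N:\R\to\cA$, $h:\R\to[\frac12,2]$, with $\|N(\xi)\|\le3\varepsilon e^{-2\tau(\xi)}$.
\end{lem}

\begin{proof}
Put $[N]=\sup_\xi e^{2\tau(\xi)}\|N(\xi)\|$. The continuous pairs $(N,h)$ with $[N]\le3\varepsilon$ and $\frac12\le h\le2$ form a complete metric space under the distance
\[
[N_1-N_2]+\varepsilon\|h_1-h_2\|_\infty .
\]
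Let $N^\sharp$ and $h^\sharp$ denote the right sides of \eqref{intN} and \eqref{inth}. Lemma \ref{algebra} and the integrability of $e^{-2\tau}$ give
\[
[N^\sharp]\le2\varepsilon+4[N]^2\int_0^\infty e^{-2\tau},\qquad
\bigl|(h^\sharp)^{-2}-1\bigr|\le8[N]\int_0^{|\xi|}e^{-2\tau}.
\]
Thus the space is mapped into itself. The same estimates, applied to differences, give
\begin{align*}
[N_1^\sharp-N_2^\sharp]&\le C\varepsilon[N_1-N_2]+C\varepsilon^2\|h_1-h_2\|_\infty,\\
\|h_1^\sharp-h_2^\sharp\|_\infty&\le C[N_1-N_2]+C\varepsilon\|h_1-h_2\|_\infty .
\end{align*}
The map has Lipschitz constant $O(\varepsilon)$, so it has a fixed point.
\end{proof}

\subsection{Regularity of the solution}

\begin{lem}\label{regular}
The function $h$ is smooth, and $N$ is a smooth map from $\R$ to each $\cA_k$. It satisfies
\begin{equation}\label{xieq}
\partial_\xi N=2W_0(\xi)\,\partial_tN-h\,N\star N
\end{equation}
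and $\|N(\xi)\|_k\le D_ke^{-2\tau(\xi)}$. The constants $D_k$ depend on $N_0$, and $D_1\le C\varepsilon$.
\end{lem}

\begin{proof}
Keep $h$ fixed. By Lemma \ref{algebra}, equation \eqref{intN} can be solved by iteration in $\cA_k$ near $0$. The solution continues away from $0$ for as long as its $\cA_k$-norm stays bounded. By local uniqueness in $\cA$, it agrees with $N$.

The functions $y_k=e^{2\tau}\|N\|_k$ satisfy
\[
y_{k+1}(\xi)\le2\|N_0\|_{k+1}+4C_k\Bigl|\int_0^\xi e^{-2\tau}y_ky_{k+1}\,d\zeta\Bigr| .
\]
Starting from $y_0\le3\varepsilon$, Gronwall's inequality bounds each $y_k$ on $\R$ in turn, and gives $y_1\le C\varepsilon$. So $N$ is continuous with values in every $\cA_k$. We may then differentiate \eqref{intN}, which gives \eqref{xieq}.

For $G\in C^m$, the function $\xi^{-2}\int_0^\xi\zeta^2G(\zeta)\,d\zeta$ is of class $C^{m+1}$, because its derivative is
\[
G(\xi)-2\int_0^1r^2G(r\xi)\,dr .
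\]
Also, $\sigma(\xi)/\xi$ is smooth and positive. Suppose that $h$ and $N$ are of class $C^m$, the latter in every $\cA_k$. Then \eqref{inth} and \eqref{xieq} show that both are of class $C^{m+1}$.
\end{proof}

\subsection{The potential and its shape}

The formula $x=\int_0^\xi h$ defines a bi-Lipschitz diffeomorphism of $\R$. We regard $N$ and $g$ as functions of $x$, and set
\[
W(x)=W_0(\xi)/h(\xi).
\]
From now on a prime on $W$ or $g$ denotes $d/dx$.

\begin{prop}\label{inverse}
For small $\varepsilon$ the following hold.

$(i)$ The pair $(W,N)$ solves \eqref{system} on $\R$, with $W(0)=0$ and $2\int_0^xW=\tau(\xi)$.

$(ii)$ If $N_0$ vanishes to infinite order at $t=0$, then $W-W_0$ vanishes to infinite order at $x=0$.

$(iii)$ If $c=0$, then $W'=1+O(\varepsilon)$ and $(W^2)''=2+O(\varepsilon)$ uniformly on $\R$. If in addition $\int_0^\infty N_0\,dt=0$, then $W-x$ is a Schwartz function.

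$(iv)$ If $c=1$, then $1-W^2$ and $W'$ are both of the form $e^{-\tau(\xi)}(1+O(\varepsilon))$, uniformly on $\R$.
\end{prop}

\begin{proof}
$(i)$ Dividing \eqref{xieq} by $h$ gives the first equation of \eqref{system}. Also $d\tau(\xi)/dx=2W_0/h=2W$. By \eqref{inth} and \eqref{reference},
\begin{equation}\label{square}
W^2=W_0(\xi)^2-4e^{-c\tau(\xi)}\int_0^\xi\sigma^2\,\frac gh\,d\zeta .
\end{equation}
Differentiate with respect to $\xi$. The left side gives $2WW'h=2W_0W'$. The right side gives
\[
2W_0(1-cW_0^2)-2cW_0(W^2-W_0^2)-4W_0^2g/h=2W_0\,(1-cW^2-2Wg).
\]
This proves the second equation of \eqref{system} for $x\ne0$, and by continuity at $x=0$.

$(ii)$ Let $g_j(x)=\partial_t^jN(x,0)$. By \eqref{system} and \eqref{leibniz},
\[
g_j'=2Wg_{j+1}-\sum_{i=0}^jg_ig_{j-i}.
\]
Together with the equation for $W'$, this shows that each derivative of $g=g_0$ is a polynomial in $W$ and the $g_j$, in which every monomial contains some $g_j$. Under the hypothesis, all $g_j(0)$ are zero, so $g$ is flat at $0$. The equations for $W'$ and $W_0'$ then give the same Taylor series.

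$(iii)$ Here $|W|\le2|\xi|$ and $|g_j|\le D_je^{-2\xi^2}$. Hence $g$ is a Schwartz function, by the description of its derivatives in $(ii)$. Since $D_1\le C\varepsilon$,
\[
|g|+|g'|\le C\varepsilon(1+|\xi|)e^{-2\xi^2}.
\]
From $W'=1-2Wg$ we obtain $W'=1+O(\varepsilon)$ and $WW''=O(\varepsilon)$. This gives the estimate for $(W^2)''$.

Let $b(x)=\int_0^\infty N(x,t)\,dt$. Since $N\star N=(N*N)'$ has integral zero, \eqref{system} gives $b'=-2Wg=W'-1$. If $b(0)=0$, then $W-x=b$. This function decays rapidly and has a Schwartz derivative.

$(iv)$ Here $1-W_0^2=e^{-\tau}$ and $\sigma^2|g|\le3\varepsilon e^{-\tau}$, which is integrable. So \eqref{square} gives the estimate for $1-W^2$. The estimate for $W'=1-W^2-2Wg$ follows, because $|W|\le2$ and $|g|\le3\varepsilon e^{-2\tau}$.
\end{proof}

\section{The asymmetric wells}\label{wells}

\begin{proof}[Proof of Theorem \ref{main}]
On $[0,\infty)$ take $W$ and $\eta$ from Section \ref{given}. Let $N_0$ be given by Proposition \ref{data}. For small $\delta$, Proposition \ref{inverse} applies to $N_0$. On $(-\infty,0]$ take $W$ from that proposition, and put $\eta(x,s)=\widehat{N(x)}(s)$.

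By Proposition \ref{inverse}$(ii)$, the two halves of $W$ join smoothly at $0$. Thus $V=W^2$ is smooth. It equals $V_0+u$ on $[0,\infty)$ and does not depend on $s$.

$(i)$ Fix $s>0$. The two definitions of $\eta(0,s)$ agree by Proposition \ref{data}. So the positive function
\[
\psi_s(x)=\exp\int_0^x\bigl(\eta(y,s)-sW(y)\bigr)\,dy
\]
is of class $C^1$. By Lemma \ref{riccati} it solves $H_s(V)\psi_s=s\psi_s$ on each half-line, and hence on $\R$.

The function $\eta(\cdot,s)$ is integrable: it vanishes for $x\ge\beta$ and is $O(e^{-2\tau(\xi)})$ for $x\le0$. The integral $\int_0^xW$ grows at least linearly in $|x|$. Therefore $\psi_s\in L^2(\R)$. Since $V\ge0$, the operator is essentially selfadjoint on $C_c^\infty(\R)$, and so $s$ is an eigenvalue. It is the lowest one, because for $\phi\in C_c^\infty(\R)$
\[
\langle\phi,(H_s(V)-s)\phi\rangle=\int_\R\psi_s^2\,\bigl|(\phi/\psi_s)'\bigr|^2\,dx\ge0 .
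\]

$(ii)$ We have $W'>0$ on $(-\infty,0]$ by Proposition \ref{inverse}, and on $[0,\infty)$ because $\delta$ is small. Also $W(0)=0$ and $W'(0)=1$. This proves the first assertion.

An axis of symmetry must pass through the origin. If $V$ is even, then so is each $\psi_s$, and $\widehat N_0(s)=\psi_s'(0)=0$ for all $s>0$. Then $N_0=0$, so that $V=V_0$ on $(-\infty,0]$. By evenness, $u=0$.

$(iii)$ On $(-\infty,0]$ this follows from Proposition \ref{inverse}$(iii)$ and $(iv)$, together with the last assertion of Proposition \ref{data}. On $[0,\infty)$ it holds because $u$ is small and supported in $[\alpha,\beta]$.
\end{proof}

\section{Explicit examples}\label{examples}

\subsection{A real-analytic well}

For the initial datum $N_0=\varepsilon e^{-t}$, the transport equation reduces to an ordinary differential equation. This datum decays too slowly to lie in $\cA$, but the outcome can be checked directly.

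\begin{prop}
For $0<|\varepsilon|\le1/10$, the problem
\[
b\,b''+2b'(x+b')=0,\qquad b(0)=1,\quad b'(0)=\varepsilon,
\]
has a real-analytic solution on $\R$ with $\frac12<b<\frac32$. The potential $V=(x+b')^2$ has no axis of symmetry. For every $s>0$ the operator $-d^2/dx^2+s^2V$ has ground state energy $s$, with ground state
\[
\psi_s=(1+sb)\,e^{-s(x^2/2+b)} .
\]
\end{prop}

\begin{proof}
The equation gives $(b^2b')'=-(2x/b)\,b^2b'$. As long as $\frac12\le b\le\frac32$, it follows that
\[
0<|b'|\le4|\varepsilon|e^{-2x^2/3},\qquad |b-1|\le\sqrt{6\pi}\,|\varepsilon|<\tfrac12 .
\]
So the solution is global and $\psi_s\in L^2(\R)$. With $W=x+b'$, direct computation gives
\[
-\psi_s''+(s^2W^2-s)\psi_s=s^2\,(bb''+2Wb')\,e^{-s(x^2/2+b)}=0 .
\]
Being positive, $\psi_s$ is the ground state.

Since $W'=1-2Wb'/b$ equals $1$ at every zero of $W$, there is exactly one zero $x_0$. An axis of symmetry would pass through $x_0$ and force $\psi_s'(x_0)=0$. But $\psi_s'/\psi_s=sb'/(1+sb)\neq0$ at that point.
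\end{proof}

\subsection{Central potentials}

A central potential whose minimum lies away from the origin also has two sides. In this setting there is an elementary family.

\begin{prop}
For $a\in\R$ let
\[
f_a(r)=\Bigl(\tanh(r-a)-\frac1r\Bigr)^2-1 .
\]
For every $v>0$, the lowest eigenvalue of $-\Delta+vf_a(|x|)$ in $L^2(\R^3)$, defined by its quadratic form, is $-\bigl(\sqrt{v+1/4}-1/2\bigr)^2$. In particular it does not depend on $a$.
\end{prop}

\begin{proof}
The function $y=\cosh(r-a)/r$ satisfies $\Delta y=y$ for $r>0$, and $f_a=|\nabla y|^2/y^2-1$. Write $v=s(s+1)$ with $s>0$, and put $\Psi=y^{-s}$. Then
\[
\Delta\Psi=-s\Psi+s(s+1)(f_a+1)\Psi,
\]
so $-\Delta\Psi+vf_a\Psi=-s^2\Psi$ away from the origin.

By Hardy's inequality the form domain is $H^1(\R^3)$. It contains $\Psi$, and $C_c^\infty(\R^3\setminus\{0\})$ is dense in it. Hence $\Psi$ is a positive eigenfunction, and therefore the ground state.
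\end{proof}

Each $f_a$ is a single well with a repulsive core and a Coulomb tail. As $a\to-\infty$ it tends to the Kratzer potential $r^{-2}-2r^{-1}$. The uniqueness theorem of \cite{HL} therefore does not extend to potentials of this molecular type.

\section{Outlook}\label{outlook}

The first excited level distinguishes the harmonic oscillator from all the confining wells constructed above. The proof uses the trial function of Payne, P\'olya and Weinberger \cite{PPW}.

\begin{prop}
Let $V$ be continuous on $\R$ and tend to $+\infty$ at infinity. Let $E_0(v)<E_1(v)$ be the two lowest eigenvalues of $-d^2/dx^2+vV$. Suppose that $E_0(v)=\sqrt v$ for all $v>0$. Then $E_1(v)\le3\sqrt v$, and equality for one value of $v$ implies that $V=(x-a)^2$ for some $a$.
\end{prop}

\begin{proof}
Let $\psi$ be the normalized ground state, which decays exponentially, and let $a=\int x\psi^2\,dx$. The Hellmann--Feynman formula gives
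\[
\|\psi'\|_2^2=E_0-vE_0'=\sqrt v/2 .
\]
The function $(x-a)\psi$ is orthogonal to $\psi$, and the quadratic form of $-d^2/dx^2+vV-E_0$ takes the value $1$ on it. By the min-max principle and Heisenberg's inequality,
\[
E_1-E_0\le\|(x-a)\psi\|_2^{-2}\le4\|\psi'\|_2^2=2\sqrt v .
\]
Equality forces $\psi$ to be a multiple of $e^{-\sqrt v(x-a)^2/2}$. The eigenvalue equation then gives $V=(x-a)^2$.
\end{proof}

Our construction trades one side of a well against the other, so it says nothing about uniqueness within Hall's class of even monotone potentials. It also depends on the explicit ground states of the two reference wells. We do not know which other wells admit such deformations.

\end{document}
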